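# The randomized integer hull obeys sharp bounds for every intrinsic volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare a large convex body of $\mathbb R^d$ with the convex hull of its points in a randomly rotated and translated integer lattice. For every intrinsic volume, we find the optimal upper and lower growth exponents of the expected difference. We also determine the order of the missed volume for every convex body, and its exact asymptotics for polytopes.

## 1. Introduction

We set out to measure how much a large convex body in random position loses when it is replaced by its integer hull. The model is due to Bárány and Matoušek [BM]. In the plane, they gave integral bounds for the expected missed area. For a body dilated by $\lambda$, this area has order between $(\log\lambda)^2$, attained by polygons, and $\lambda^{2/3}$, attained by the disc. Ngoc and Reitzner [NR] treated the mean width in all dimensions. There the roles are reversed: polytopes lose the most and balls the least. They posed the problem of extending both results to sharp inequalities for all intrinsic volumes. We solve it here, with the optimal exponents in every case.

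We first fix notation. Let $d\ge2$ and $L=g(\mathbb Z^d+t)$, where $g\in SO(d)$ and $t\in[0,1)^d$ are uniform and independent. The *randomized integer hull* of a convex body $K$ is $K_L=\operatorname{conv}(K\cap L)$. We write $|A|$ for the volume of $A$ in the relevant dimension, and $A|E$ for its orthogonal projection on a subspace $E$. By Kubota's formula, the intrinsic volume $V_j(K)$ is a constant times the mean of $\big|K|E\big|$ over the $j$-dimensional subspaces. With $V_j(\emptyset)=0$, put
$$D_j(K)=V_j(K)-\mathbb E\,V_j(K_L).$$

The *Macbeath region* of $x\in K$ is $M_K(x)=K\cap(2x-K)$. We set
$$u_K(x)=|M_K(x)|,\qquad \delta_K(x)=\operatorname{dist}(x,\partial K).$$

Here is the main theorem.

**Theorem 1.1.** *Let $1\le j\le d$ and*
$$a=\frac{(j-2)(d-j)}{d-j+2},\qquad b=\frac{(j-1)(2d-j)}{2d-j+1}.$$
*For every convex body $K\subset\mathbb R^d$ there are $c,C>0$ such that, for all large $\lambda$,*
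$$c\lambda^{a}\le D_j(\lambda K)\le C\lambda^{b}.$$
*Both exponents are optimal: there is a body with $D_j(\lambda K)\ge c\lambda^b$, and a body with $D_j(\lambda K)=\lambda^{a+o(1)}$.*

The case $j=1$ is the theorem of [NR]. For surface area in $\mathbb R^3$, the exponents are $0$ and $4/5$. For $1<j<d$, we do not determine the best factor $\lambda^{o(1)}$ in the lower bound. For the volume we do.

**Theorem 1.2.** *There are $c,C>0$, depending only on $d$, such that every convex body satisfies*
$$c\int_{\{\delta_K\le1\}}\frac{dx}{1+u_K(x)}\le D_d(K)\le C\int_{\{\delta_K\le1\}}\frac{dx}{1+u_K(x)}.$$
*Moreover, $\liminf_{\lambda\to\infty}D_d(\lambda K)/(\log\lambda)^d>0$.*

A *flag* of a polytope is a chain of faces $F_0\subset\dots\subset F_d$ with $\dim F_i=i$.

**Theorem 1.3.** *If the $d$-dimensional polytope $P$ has $\operatorname{flag}(P)$ flags, then*
$$\lim_{\lambda\to\infty}\frac{D_d(\lambda P)}{(\log\lambda)^d}=\frac{d^d-d!}{2\,\zeta(d)\,(d!)^3}\operatorname{flag}(P).$$

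**Remark 1.4.** For the hull of $\lambda^d$ independent uniform points of $\lambda K$, the corresponding exponents are $j-2d/(d+1)$ for the ball and $j-d/(d-j+1)$ for polytopes [B1]. When $1<j<d$, both lie strictly between $a$ and $b$. In that model the missed volume of a polytope is also governed by flags, but it has order $(\log\lambda)^{d-1}$ [BB].

Section 2 proves the inequalities of Theorem 1.1, and Section 3 proves Theorems 1.2 and 1.3. The extremal bodies are constructed in Section 4.

## 2. Proof of the inequalities of Theorem 1.1

The idea is to replace each Macbeath region by its John ellipsoid. A point can then be missed only if the dual lattice has a vector that is short for this ellipsoid.

We use Khinchin's flatness theorem (see [KL]) in the following form. If a translate of a centred ellipsoid $\mathcal E$ misses a lattice, then the dual lattice has a nonzero vector in $C\mathcal E^\circ$, where $C$ depends only on the dimension.

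We also need a counting formula. Let $S$ be compact and star-shaped about $0$, with radial function $\rho_S$. Let $Z\subset\mathbb Z^d\setminus\{0\}$, and let $v$ be a uniform unit vector. Summing over $z\in Z$ gives
$$\mathbb E\,\#(gZ\cap S)=\mathbb E\,\#\{z\in Z:|z|\le\rho_S(v)\}\le C\,\mathbb E\,\rho_S(v)^d= C'|S|.\tag{1}$$

**Lemma 2.1.** *For $x\in\operatorname{int}K$ we have $\mathbb P(x\notin K_L)\le C/(1+u_K(x))$, where $C$ depends only on $d$. This probability is zero if $\delta_K(x)\ge\sqrt d$.*

*Proof.* Let $x+\mathcal E$ be the John ellipsoid of $M_K(x)$. If $x\notin K_L$, a closed half-space with $x$ on its boundary misses $K\cap L$. Hence half of $x+\mathcal E$ misses $L$, and so does a translate of $\mathcal E/2$. By flatness, $g\mathbb Z^d$ has a nonzero vector in $C\mathcal E^\circ$. Since $|\mathcal E^\circ|\le C/u_K(x)$, the first claim follows from (1). For the second, a half-ball of radius $\sqrt d$ contains a ball of radius $\sqrt d/2$, which always meets $L$. ∎

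From now on we write
$$k=j-1,\qquad s=d-j.$$
The law of $L$ is translation invariant, so we may assume $B(0,r)\subset K$. In the rest of this section, constants may depend on $K$.

For a $j$-dimensional subspace $E$, put $\Pi=K|E$. For $y\in\operatorname{int}\Pi$, put
$$U_E(y)=\sup\{u_K(x):x\in K,\ x|E=y\}.$$
Suppose that $S_1,\dots,S_n\subset K$ are centrally symmetric convex sets, and that the mean of their centres projects to $y$. Their Minkowski average is symmetric and lies in $K$, so
$$U_E(y)\ge n^{-d}\,|S_1+\dots+S_n|.\tag{2}$$

Step 1 reduces the problem to the distribution of $U_E$, as is done for random polytopes in [B1]. Step 2 shows that $U_E$ is not small too often, and Step 3 shows that it is small often enough.

**Step 1.** *With $dE$ the invariant probability measure,*
$$c\lambda^j\int\big|\{U_E\le c\lambda^{-d}\}\big|\,dE\ \le\ D_j(\lambda K)\ \le\ C\lambda^j\int\!\!\int_\Pi\frac{dy\,dE}{1+\lambda^dU_E(y)}.\tag{3}$$

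By Kubota's formula, $D_j(K)$ is a constant times the integral of $\mathbb P(y\notin K_L|E)$. If $y$ is missed, so is every point above it. The upper bound therefore follows from Lemma 2.1 and scaling.

For the lower bound, $u_K^{1/d}$ is concave by the Brunn–Minkowski inequality. Thus $\{u_K>U_E(y)\}$ is an open convex set disjoint from the flat $y+E^\perp$. Choose a closed half-space $H$ that misses this set and whose boundary contains the flat. Evaluating $u_K$ at the centre of the John ellipsoid of $K\cap H$ gives $|K\cap H|\le d^dU_E(y)$.

The expected number of points of $L$ in $K\cap H$ is $|K\cap H|$. If there are none, $y$ is missed. Hence $\mathbb P(y\notin K_L|E)\ge1-d^dU_E(y)$, and scaling proves (3).

**Step 2.** *Let $\gamma=2/(2d-k)$. For every $E$ and every $\varepsilon>0$, we have $|\{U_E\le\varepsilon\}|\le C\varepsilon^\gamma$.*

Let $h=\delta_\Pi(y)$. Write $y=(1-t)z$ with $z\in\partial\Pi$ and $t\in(0,1]$, so that $t\ge ch$. Lift $z$ to $\tilde z\in K$. Then $K$ contains the ball $B((1-t)\tilde z,tr)$, whose centre projects to $y$. Lift also the $j$ axes of the John ellipsoid of $M_\Pi(y)$ to segments of $K$. Applying (2) to the ball and these segments gives
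$$U_E(y)\ge c\,h^s\,u_\Pi(y).\tag{4}$$
In particular $U_E(y)\ge ch^d$. This settles the case $k=0$. For $k\ge1$ we may take $\varepsilon$ small, and then only the points with $h\le r/2$ matter.

We use the rolling lemma of Schütt and Werner [SW]. If a convex body $Q\subset\mathbb R^{k+1}$ contains a ball of radius $R_0$, and $R\le R_0$, then the boundary points lying on a ball of radius $R$ inside $Q$ carry at least a fraction $(1-R/R_0)^k$ of its surface area.

Apply this to $Q=\{\delta_\Pi\ge h\}$, with $R_0=r/2$. Outside a set of $k$-dimensional measure $CR$, a point $y\in\partial Q$ lies at depth $h$ in a ball of radius $R+h$ contained in $\Pi$. For such a point $u_\Pi(y)\ge ch(hR)^{k/2}$, and (4) gives
$$U_E(y)\ge c\,h^{d-k/2}R^{k/2}.$$
The coarea formula for $\delta_\Pi$ now yields
$$|\{U_E\le\varepsilon\}|\le C\int_0^\infty\min\Big\{1,\big(\varepsilon^2h^{k-2d}\big)^{1/k}\Big\}\,dh\le C\varepsilon^\gamma .$$
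The integral converges because $2d-k>k$.

Since $\gamma<1$, a dyadic summation in (3) gives $D_j(\lambda K)\le C\lambda^{j-d\gamma}=C\lambda^b$.

**Step 3.** *For small $\varepsilon$, we have $\int|\{U_E\le\varepsilon\}|\,dE\ge c\,\varepsilon^{2/(s+2)}$.*

If $x$ projects to $y$, then $M_K(x)$ projects into $M_\Pi(y)$. Its largest section parallel to $E^\perp$ is the central one. Also $u_\Pi\le C\delta_\Pi$. Therefore
$$U_E(y)\le C\,\delta_\Pi(y)\,\big|K\cap(y+E^\perp)\big|,\tag{5}$$
where the last factor is $1$ if $s=0$.

Choose $E$ uniformly, then a uniform unit vector $v\in E$, and put $G=E^\perp\oplus\mathbb Rv$. Given $G$, the vector $v$ is uniform on the unit sphere of $G$. By Alexandrov's theorem, the support function $f$ of $K\cap G$ is almost surely twice differentiable at $v$. In that case there are $x_0\in G$ and $A<\infty$ such that
$$f(v+e)\le\langle x_0,v+e\rangle+A|e|^2\qquad(e\in G,\ |e|\le1),$$
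with equality at $e=0$. Take $|e|=\sqrt h\le 1$. It follows that the cap of $K\cap G$ with normal $v$ and depth $h$ lies in $B(x_0,(A+1)\sqrt h)$. Fix $A$ so that this holds on a set of pairs $(E,v)$ of positive probability.

We have $f(v)=\rho_\Pi(v)$. The fibre of $K$ above $y=(\rho_\Pi(v)-h)v$ lies in the cap just described, and $\delta_\Pi(y)\le h$. So (5) gives $U_E(y)\le Ch^{1+s/2}$. Integrating in polar coordinates over $0<h<c\,\varepsilon^{2/(s+2)}$ proves the claim.

By (3), $D_j(\lambda K)\ge c\lambda^{j-2d/(s+2)}=c\lambda^a$. ∎

## 3. The missed volume and the number of flags

We begin with a form of a classical inclusion between caps and Macbeath regions [ELR, BL]. We prove it by normalising with the John ellipsoid, as Colbois and Vernicos [CV] do for balls of the Hilbert metric.

**Lemma 3.1.** *Every $x\in\operatorname{int}K$ lies on the boundary of a closed half-space $H$ with $K\cap H\subset x+2d^{3/2}(M_K(x)-x)$.*

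*Proof.* After an affine map, $x=0$ and $B\subset K\cap(-K)\subset\sqrt d\,B$, where $B$ is the unit ball. Then $\operatorname{conv}(K^\circ\cup-K^\circ)\supset d^{-1/2}B$. Hence $K^\circ$ has width at least $d^{-1/2}$ in every direction. By John's theorem it contains a ball $B(w,\frac12d^{-3/2})$. Every $y\in K$ thus satisfies $\langle w,y\rangle+\frac12d^{-3/2}|y|\le1$. Take $H=\{\langle w,\cdot\rangle\ge0\}$, or any half-space through $0$ if $w=0$. ∎

The lower bound in Theorem 1.2 rests on the following result.

**Theorem 3.2** (Bárány [B2]). *There are $c,v_d,w_d>0$, depending only on $d$, with the following property. If a convex body $Q$ has volume at least $v_d$ and minimal width at most $w_d$, then $\mathbb P(Q\cap L=\emptyset)\ge c/|Q|$.*

Enlarging $Q$ inside a slab gives $\mathbb P(Q\cap L=\emptyset)\ge c/(1+|Q|)$, without the assumption on the volume.

### Proof of Theorem 1.2

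**Step 1.** *The integral bounds.*

Put $I(t)=\int_{\{\delta_K\le t\}}dx/(1+u_K)$. The cap in Lemma 3.1 has volume at most $Cu_K(x)$ and width at most $C\delta_K(x)$. If it misses $L$, then $x\notin K_L$. Together with Lemma 2.1, this gives
$$cI(c_0)\le D_d(K)\le CI(\sqrt d)$$
for some $c_0\in(0,1)$. All constants depend only on $d$. It remains to prove $I(\sqrt d)\le CI(c_0)$.

Write $N(x)=M_K(x)-x$ and $\tau=c_0/(2\sqrt d)$. Suppose $0<\delta_K(x)\le\sqrt d$, and let $z$ be a nearest boundary point. The set $z+\tau\big(x-z+\frac12N(x)\big)$ lies in $M_K(x)$ and has volume $(\tau/2)^du_K(x)$. By convexity, each of its points $x'$ satisfies
$$\delta_K(x')\le c_0,\qquad \tfrac\tau2N(x)\subset N(x')\subset2N(x).$$
In particular $x\in x'+\frac2\tau N(x')$.

Now integrate $1/\big(u_K(x')(1+u_K(x'))\big)$ over all pairs $(x,x')$ with $\delta_K(x')\le c_0$ and $x\in x'+\frac2\tau N(x')$. Integrating first in $x$ gives $(2/\tau)^dI(c_0)$. Integrating first in $x'$ gives at least $cI(\sqrt d)$.

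**Step 2.** *The logarithmic lower bound.*

Let $Q\subset\mathbb R^n$ be a convex body, and let $\eta$ be small in terms of $n$. Bárány and Larman [BL] proved that the union of the caps of volume $\eta|Q|$ has volume at least $c\,\eta(\log\frac1\eta)^{n-1}|Q|$, with $c$ depending only on $n$. For $n=1$ this is trivial. On that union $u_Q\le2\eta|Q|$. Integrating over $\eta\ge1/\Lambda$ gives, for large $\Lambda$,
$$\int_Q\frac{dx}{1+\Lambda u_Q(x)/|Q|}\ge c\,|Q|\,\frac{(\log\Lambda)^n}{\Lambda}.\tag{6}$$

Take a ball inside $K$ that touches $\partial K$. Let $Q_h$ be the section of $K$ at depth $h$ below the tangent hyperplane at a contact point. For small $h$ we have $|Q_h|\ge ch^{(d-1)/2}$. On $Q_h$ we have $\delta_K\le h$ and $u_K\le2h\,u_{Q_h}$.

For $\lambda^{-7/6}\le h\le\lambda^{-1}$, the number $\Lambda=2\lambda^dh|Q_h|$ is at least $c\lambda^{1/4}$. Step 1 and (6) therefore give
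$$D_d(\lambda K)\ge c\lambda^d\int_{\lambda^{-7/6}}^{\lambda^{-1}}\frac{(\log\lambda)^{d-1}}{\lambda^dh}\,dh\ge c(\log\lambda)^d.\qquad∎$$

### Proof of Theorem 1.3

The barycentric subdivision of $P$ has one simplex $\sigma=\operatorname{conv}(z_0,\dots,z_d)$ for each flag, where $z_i$ is the centroid of $F_i$. Fix a flag and translate so that $z_0=0$. For $x\in\lambda\sigma$ write
$$x=\lambda\sum_{i=1}^db_iz_i,\qquad t_i=b_i+\dots+b_d .$$
Then $1\ge t_1\ge\dots\ge t_d\ge0$ and $dx=\lambda^dJ\,dt$, where $J=|\det(z_1,\dots,z_d)|$.

The face $F_l$ contains $z_l+c\sum_{i\le l}[-z_i,z_i]$. Taking convex combinations, $\lambda P$ contains $x+c\lambda\sum_it_i[-z_i,z_i]$. Hence
$$u_{\lambda P}(x)\ge c\lambda^dt_1\cdots t_d,\qquad\delta_{\lambda P}(x)\ge c\lambda t_d.\tag{7}$$

**Lemma 3.3.** *Let $\omega=\lambda^dJb_1\cdots b_d$. If $t_1$, all the ratios $t_{i+1}/t_i$, $\lambda t_d$ and $1/\omega$ tend to $0$, then*
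$$\omega\,\mathbb P\big(x\notin(\lambda P)_L\big)\longrightarrow\kappa:=\frac1{2\zeta(d)\,d!}.$$

We first deduce the theorem from this lemma. For large fixed $T$, consider the region
$$t_1\le1/T,\qquad t_{i+1}\le t_i/T,\qquad\lambda t_d\le1/T,\qquad\lambda^dt_1\cdots t_d\ge T.$$
Its contribution to $D_d(\lambda P)$ is $\kappa\int dt/(t_1\cdots t_d)$, up to a factor that tends to $1$ as $T\to\infty$, uniformly in $\lambda$. Put $t_i=\lambda^{-\tau_i}$. The integral is then asymptotic to $(\log\lambda)^d$ times
$$\Big|\Big\{0\le\tau_1\le\dots\le\tau_d,\ \ \tau_d\ge1,\ \ \sum\tau_i\le d\Big\}\Big|=\frac1{d!}\Big(\frac{d^d}{d!}-1\Big).$$

The rest of $\lambda\sigma$ contributes $O_T((\log\lambda)^{d-1})$. Indeed, the part where $\lambda^dt_1\cdots t_d\le1$ has volume of that order. Elsewhere, (7) and Lemma 2.1 show that the integrand is bounded in the variables $\log t_i$, and vanishes for $\lambda t_d\ge C$. In these variables, what remains lies in a simplex of size $O(\log\lambda)$, within distance $O_T(1)$ of finitely many hyperplanes. Summing over the flags and letting $T\to\infty$ proves the theorem. ∎

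*Proof of Lemma 3.3.* Use coordinates $y_i$ in the basis $(\lambda b_iz_i)$, so that $x=(1,\dots,1)$. For $\xi\in\mathbb R^d$ write $\langle\xi,y\rangle=\sum\xi_iy_i$ and $\|\xi\|^2=\sum\xi_i^2$. A set $S$ of volume $\operatorname{vol}S$ in the coordinates $\xi_i$ has Euclidean volume $|S|=\operatorname{vol}S/\omega$. For fixed $A$, the ellipsoid $\mathcal B_A=\{\|\xi\|\le A\}$ has Euclidean diameter at least $cA/(\lambda t_d)$, which tends to infinity.

The idea is that a single short dual vector is responsible for missing $x$ (compare [B2], and [St] for Haar-random lattices). We need two facts.

**Fact 1.** *Uniformly over compact star-shaped $S\subset\mathcal B_A$, the expected number of primitive vectors of $g\mathbb Z^d$ in $S$ is $(\operatorname{vol}S/\zeta(d)+o(1))/\omega$.*

Primitive vectors have density $1/\zeta(d)$ in large balls. By the equality in (1), for each $\eta>0$ there is $R$ such that the error is at most $\eta|S|+C|S\cap B(0,R)|$. The number of disjoint translates of $S\cap B(0,R)$ that fit along the longest axis of $\mathcal B_{2A}$ tends to infinity. So the second term is $o(1/\omega)$.

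**Fact 2.** *Let $N$ be the number of points of $g\mathbb Z^d\cap\mathcal B_A$ if two of them are linearly independent, and $N=0$ otherwise. Then $\mathbb EN=O_A(\omega^{-2})$.*

Each point counted lies in a primitive sublattice $g\Gamma$ of rank two that has two independent points in $\mathcal B_A$. Let $q$ be the area of the section of $\mathcal B_A$ by the plane of $g\Gamma$. Then $\det\Gamma\le q$, and $g\Gamma$ has at most $Cq/\det\Gamma$ points in $\mathcal B_A$.

For every fixed $\Gamma$, this plane is uniformly distributed. The number of $\Gamma$ with determinant at most $D$ is at most $CD^d$ by Schmidt's theorem [S]; for $d=2$ this is trivial. Hence
$$\mathbb EN\le C\,\mathbb E\sum_{\det\Gamma\le q}\frac q{\det\Gamma}\le C\,\mathbb E\,q^d=C'|\mathcal B_A|^2,$$
where $q$ now refers to a uniform plane. The last equality is the Furstenberg–Tzkoni formula [FT] for sections of an ellipsoid.

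*Lower bound.* For primitive $\xi\in g\mathbb Z^d$ write $\langle\xi,L\rangle=\theta+\mathbb Z$. Given $g$, the number $\theta$ is uniform in $(0,1)$. Put
$$\psi_\theta(t)=\max\Big\{\frac t\theta,\frac{-t}{1-\theta}\Big\},\qquad S_\theta(p)=\Big\{\xi:\sum\psi_\theta(\xi_i)\le p\Big\}.$$
Then $\operatorname{vol}S_\theta(p)=p^d/d!$ and $S_\theta(p)\subset\mathcal B_p$.

Every $y\in L$ has $\langle\xi,y\rangle\ge\theta$ or $\langle\xi,y\rangle\le\theta-1$. If all $y_i\ge0$, it follows that $\sum\psi_\theta(\xi_i)y_i\ge1$. This is the intersection cut of integer programming [Ba]. For $0<\eta<1$, it separates $x$ from the lattice points of the positive orthant whenever $\xi\in S_\theta(1-\eta)$.

To apply it, choose linear forms $f_i\ge0$ on $P$ that vanish there exactly on $F_{i-1}$. In the coordinates $y_i'=f_i(y)/f_i(x)$, the body $\lambda P$ lies in the positive orthant and $x=(1,\dots,1)$. Since $b_l/b_i\to0$ for $l>i$, the change of coordinates tends to the identity. So Facts 1 and 2 hold in these coordinates too.

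By Fact 1, the expected number of primitive $\xi\in S_\theta(1-\eta)$ is $(2\kappa(1-\eta)^d+o(1))/\omega$. Unless two such vectors are independent, their number is $0$ or $2$. Fact 2 now gives $\liminf\omega\,\mathbb P(x\notin(\lambda P)_L)\ge\kappa(1-\eta)^d$.

*Upper bound.* Return to the coordinates $y_i$. The simplex $\lambda\sigma=\{y_i\ge0,\ \sum b_iy_i\le1\}$ eventually contains any given bounded part of the orthant. In particular it contains the unit ball about $x$. As in Lemma 2.1, if $x$ is missed, there is a primitive $\xi\in\mathcal B_A$, where $A$ depends only on $d$.

Call such a vector *exceptional* if $\xi\in S_\theta(1+\eta)$, or $\min|\xi_i|\le\eta$, or $\theta\notin[\eta,1-\eta]$. Exceptional vectors come in opposite pairs. By Fact 1, one exists with probability at most $(\kappa+O(\eta)+o(1))/\omega$.

By Fact 2, it suffices to prove the following claim for some fixed $A'=A'(\eta)>A$ and all small $t_1$: if $\xi$ is not exceptional and all vectors of $g\mathbb Z^d\cap\mathcal B_{A'}$ are parallel to it, then $x\in(\lambda P)_L$.

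Suppose this fails along a sequence with $A'\to\infty$ and $t_1\to0$. We use the metric of the coordinates $y_i$. The dual of $g\mathbb Z^d\cap\xi^\perp$ is the projection of the dual lattice along $\xi$, and its nonzero vectors have norm at least $A'-A$. By flatness, $L$ is $C/(A'-A)$-dense in each hyperplane $\langle\xi,y\rangle\in\theta+\mathbb Z$.

Pass to a subsequence along which $(\xi_1,\dots,\xi_d,\theta)$ converges. The limit hyperplanes meet the $i$-th positive half-axis at $y_i=1/\psi_\theta(\xi_i)$ and at arbitrarily distant points. Since $\sum\psi_\theta(\xi_i)>1$, the point $x$ is interior to the convex hull of finitely many of these points. Move them slightly into the open orthant, within their hyperplanes. They are then limits of points of $L\cap\lambda\sigma$. So $x\in(\lambda P)_L$ eventually, a contradiction.

Letting $\eta\to0$ in both bounds completes the proof. ∎

## 4. The exponents of Theorem 1.1 cannot be improved

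The upper exponent is attained by a body with a curved ridge of dimension $k$.

**Proposition 4.1.** *The body $K=\{(x',x'')\in\mathbb R^j\times\mathbb R^s:|x'|+|x''|\le1\}$ satisfies $D_j(\lambda K)\ge c\lambda^b$ for large $\lambda$.*

*Proof.* Let $\nu=(\nu',\nu'')$ be a unit vector with $|\nu''|\le|\nu'|/2$. The maximum of $\langle\cdot,\nu\rangle$ on $K$ is $|\nu'|$. In the cap with normal $\nu$ and depth $h$, we have $|x''|\le Ch$ and $\langle x',\nu'/|\nu'|\rangle\ge1-Ch$. So this cap has volume at most $Ch^{s+(j+1)/2}=Ch^{1/\gamma}$. For $h=c\lambda^{-d\gamma}$, its dilate by $\lambda$ misses $L$ with probability at least $1/2$.

If $E$ is close to $\mathbb R^j$, all its unit vectors satisfy the condition on $\nu$. Then every $y$ with $\delta_\Pi(y)\le h$ satisfies $\mathbb P(\lambda y\notin(\lambda K)_L|E)\ge1/2$. These points fill a volume at least $ch$. Kubota's formula gives $D_j(\lambda K)\ge c\lambda^jh\ge c\lambda^b$. ∎

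The lower exponent is attained by the ball for $j=1$ [NR], and by polytopes for $j=d$. In the other cases we want a body whose typical shadows are bounded by flat facets, with a ball rolling inside the body above each facet. We start with a locally polyhedral body and round its $k$-dimensional faces by adding a second, much smaller one. This creates new $k$-dimensional faces, which a third summand rounds, and so on.

**Proposition 4.2.** *Let $1<j<d$. There is a convex body $K$ such that*
$$\int\!\!\int_\Pi U_E(y)^{-\beta}\,dy\,dE<\infty\qquad\text{for every }0<\beta<\frac2{s+2}.$$

By (3), this body has $D_j(\lambda K)\le C_\beta\lambda^{j-d\beta}$ for all such $\beta$. Together with the lower bound of Section 2, this gives $D_j(\lambda K)=\lambda^{a+o(1)}$ and completes Theorem 1.1.

*Proof.* Write $F(Q,\nu)$ for the face of $Q$ with outer normal $\nu$. Constants below may depend on $d$ and $\beta$, but not on the index $m$.

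**Step 1.** *Construction.*

We define closed sets $Z_0\subset Z_1\subset\cdots$ of the unit sphere $\mathbb S$, starting with a single point $Z_0$. Given $Z_{m-1}$, put $\ell_m(\nu)=\operatorname{dist}(\nu,Z_{m-1})$. Choose a maximal set $Y_m\subset\mathbb S\setminus Z_{m-1}$ whose distinct points satisfy
$$|p-p'|\ge\frac{\ell_m(p)+\ell_m(p')}{100}.$$
This is a Whitney net. For $\nu\notin Z_{m-1}$, maximality gives $p\in Y_m$ with $|\nu-p|\le\frac1{40}\min\{\ell_m(\nu),\ell_m(p)\}$. Separation shows that $B(\nu,\ell_m(\nu)/2)$ contains at most $C$ points of $Y_m$. In particular, $Y_m$ is countable and $Z_{m-1}\cup Y_m$ is compact. Set
$$P_m=\operatorname{conv}(Z_{m-1}\cup Y_m),\qquad Z_m=Z_{m-1}\cup\{\nu:\dim F(P_1+\dots+P_m,\nu)\ge k\}.$$

The face $F(P_m,\nu)$ is the convex hull of the points of $Z_{m-1}\cup Y_m$ nearest to $\nu$. This has two consequences.

* (i) If $\nu\notin Z_{m-1}$, then $F(P_m,\nu)$ has at most $C$ vertices, all in $Y_m\cap B(\nu,\ell_m(\nu)/40)$.
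* (ii) If $\nu\in Z_{m-1}$, then $F(P_m,\nu)=\{\nu\}$ and $P_m\supset B(\nu/2,1/2)$.

For the inclusion in (ii), note that the support function of $P_m$ at $v\in\mathbb S$ is at least $1-\frac12(\ell_m(v)/40)^2$. This is at least $1-|v-\nu|^2/4$, the support function of that ball. The same estimate shows that $P_m\supset B(0,1/2)$.

Near a point $\nu\notin Z_{m-1}$, the faces of $P_1,\dots,P_m$ are contained in their faces at $\nu$. Hence $Z_m$ is closed. Finally put
$$w_m=e^{-m^2},\qquad K_m=\sum_{i\le m}w_iP_i,\qquad K=\sum_{i\ge1}w_iP_i .$$

**Step 2.** *The sets $Z_m$ are small.*

Let $p\in Y_m$ and $\Delta_p=\mathbb S\cap B(p,\ell_m(p)/20)$. For $i\le m$ we have $\ell_i\ge\ell_m$. By (i), the faces $F(P_i,\nu)$ with $\nu\in\Delta_p$ have all their vertices in $Y_i\cap B(p,\ell_i(p)/2)$, a set of at most $C$ points. So every $\nu\in Z_m\cap\Delta_p$ is orthogonal to $k$ independent vectors from a fixed list of at most $Cm$ differences of vertices. Since $d-k=s+1$,
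$$Z_m\cap\Delta_p\ \text{ lies in at most }Cm^k\text{ great spheres of dimension }s.\tag{8}$$

Put $A_m=\sum_{p\in Y_m}\ell_m(p)^{s+1-\beta}$. The open balls of radius $\ell_m(p)/100$ about the points $p$ are disjoint, and $\dim\mathbb S=s+k$. Thus
$$A_m\le C\int_{\mathbb S\setminus Z_{m-1}}\ell_m(\nu)^{1-\beta-k}\,d\nu .$$
In particular $A_1<\infty$.

The balls $B(p,\ell_m(p)/40)$ cover $\mathbb S\setminus Z_{m-1}$. On each of them, $\ell_{m+1}$ is at least the smaller of $\ell_m(p)/40$ and the distance to the spheres in (8). These spheres have codimension $k$, and $1-\beta>0$. So the integral of $\ell_{m+1}^{1-\beta-k}$ over such a ball is at most $Cm^k\ell_m(p)^{s+1-\beta}$. Therefore $A_{m+1}\le Cm^kA_m$.

A random $E$ meets a great $s$-sphere in a uniformly distributed pair of opposite points. By (8),
$$\int\sum_{\nu\in E\cap(Z_m\setminus Z_{m-1})}\ell_m(\nu)^{1-\beta}\,dE\le Cm^kA_m\le C^m(m!)^k.\tag{9}$$
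Moreover, almost every $E$ misses $Z_0$ and meets $Z=\bigcup Z_m$ in a countable set. Fix such an $E$.

**Step 3.** *The faces $F(K,\nu)|E$ with $\nu\in Z\cap E$ cover almost all of $\partial\Pi$.*

The faces $F(K_m,\nu)$ with $\nu\notin Z_m$ have dimension less than $k$. By (i), there are only countably many of them. So the surface area of $K_m|E$ is the sum of the $k$-volumes of $F(K_m,\nu)|E$ over $\nu\in Z_m\cap E$.

Each $F(K,\nu)$ contains a translate of $F(K_m,\nu)$, and the surface area of $K_m|E$ tends to that of $\Pi$. Distinct facets of $\Pi$ have disjoint relative interiors, so the claim follows.

**Step 4.** *The integral over the cone on one facet.*

Let $\nu\in E\cap(Z_m\setminus Z_{m-1})$ and $\Phi=F(K,\nu)$. By (ii), $\Phi$ is a translate of $F(K_{m-1},\nu)+w_mF(P_m,\nu)$, where $K_0=\{0\}$. The first summand has dimension less than $k$. By (i), $\Phi$ has at most $C^m$ vertices, and the $k$-volume of its projection satisfies
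$$\big|\Phi|E\big|\le C\,w_m\,\ell_m(\nu).\tag{10}$$
Applying (ii) to $P_{m+1}$ gives
$$\Phi+B(-R\nu,R)\subset K,\qquad R=w_{m+1}/2.$$

We may assume that $\Phi|E$ has dimension $k$. Triangulate it with at most $C^m$ simplices. Let $\sigma$ be one of them, and lift it affinely to $\Phi$. Let $f$ be the point of the lift with barycentric coordinates $q_0,\dots,q_k$, and let $y=(1-t)\,f|E$ with $0<t\le1$. We claim that
$$U_E(y)\ge c\,|\sigma|\,q_0\cdots q_k\,R^{s/2}\,t^{1+s/2}.\tag{11}$$

Recall that $B(0,r)\subset K$. For $t\ge1/3$ the claim is clear, since $K\supset B((1-t)f,r/3)$. For $t<1/3$, put $h=\min\{R,rt\}$. Then $K$ contains three symmetric sets:

* a $k$-dimensional parallelepiped in the lifted simplex, centred at $f$, whose projection has volume at least $c|\sigma|q_0\cdots q_k$ (vary each coordinate $q_i$ except the largest by at most $q_i/k$);
* the $s$-dimensional ball parallel to $E^\perp$, with centre $f-h\nu$ and radius $\sqrt{Rh}$;
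* the ball with centre $(1-3t)f+h\nu$ and radius $2rt$.

The mean of their centres is $(1-t)f$. Up to translation, their sum contains the sum of the parallelepiped, a segment of length $2rt$ along $\nu$, and a ball of $E^\perp$ with radius $\sqrt{Rh}+rt\ge\sqrt{Rrt}$. Thus (2) gives (11).

Since $\beta<1$ and $\beta(1+s/2)<1$, integrating in $t$ and the $q_i$ yields
$$\int_{\operatorname{conv}(0,\sigma)}U_E^{-\beta}\,dy\le C\,|\sigma|^{1-\beta}\,w_{m+1}^{-s\beta/2}.\tag{12}$$

**Step 5.** *Conclusion.*

By Step 3, the cones in (12) cover almost all of $\Pi$. Combining (9), (10) and (12),
$$\int\!\!\int_\Pi U_E^{-\beta}\,dy\,dE\le\sum_{m\ge1}C^m(m!)^k\exp\Big(-(1-\beta)m^2+\frac{s\beta}2(m+1)^2\Big).$$
The series converges, because $\beta<2/(s+2)$ means exactly that $1-\beta>s\beta/2$. ∎
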